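# Potential-independent mass bounds for hidden-charm and hidden-bottom strange tetraquarks in the diquark–antidiquark colour configuration

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $cs\bar c\bar s$, $cq\bar c\bar s$, $bs\bar b\bar s$ and $bq\bar b\bar s$ tetraquarks in the $\bar 3\otimes 3$ colour configuration of the non-relativistic quark model. The diquarks are not taken to be point-like, and no form is assumed for the potential. We prove that the four-body mass is bounded below by an explicit weighted sum of S-, P- and D-wave meson masses. With all orbital levels included, the bound is exact for harmonic forces of a common frequency.

For $cs\bar c\bar s$, meson data give $M\ge 4254$, $4300$ and $4326$ MeV for $J^{PC}=0^{++}$, $1^{+-}$ and $1^{++}$, and $M\ge4414$ MeV for total quark spin 2. Across the four systems, the bounds exceed the known meson-mass inequality by 167–253 MeV. They exceed the point-like-diquark ground states of Tiwari and Rai by 108–239 MeV. In this class of models, $X(3960)$, $X_0(4140)$, $X(4140)$, $Z_{cs}(3985)$ and $Z_{cs}(4000)$ cannot be pure $\bar3\otimes3$ states, and the hidden-bottom states lie above the corresponding open-bottom thresholds.

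## 1 Introduction

QCD allows colour singlets other than ordinary mesons and baryons, and many candidates have appeared in the charmonium region. The first in the $J/\psi\,\phi$ channel was $X(4140)$, reported by CDF in 2009 [1]. LHCb has since resolved a family of $J/\psi\,\phi$ resonances [2] and found structures in $D_s^+D_s^-$ [3]. BESIII and LHCb have also observed charged states with open strangeness [2,4]. Table 1 lists the states relevant here.

**Table 1.** Candidates with hidden charm and strange quarks (central values in MeV).

| State | $J^{P(C)}$ | Mass | Ref. |
|---|---|---|---|
| $X(3960)$ | $0^{++}$ | 3956 | [3] |
| $X_0(4140)$ | $0^{++}$ | 4133 | [3] |
| $X(4140)$ | $1^{++}$ | 4146 | [5] |
| $X(4274)$ | $1^{++}$ | 4294 | [2] |
| $X(4350)$ | $0^{++}$ or $2^{++}$ | 4351 | [5] |
| $X(4500)$, $X(4700)$ | $0^{++}$ | 4474, 4694 | [2] |
| $Z_{cs}(3985)$ | $1^+$ assumed | 3983 | [4] |
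| $Z_{cs}(4000)$ | $1^+$ | 4003 | [2] |

These states are often read as a colour-antitriplet diquark bound to a colour-triplet antidiquark [6]. Tiwari and Rai [7] computed the spectra of the four systems above by placing point-like diquarks in a Cornell potential. They found $cs\bar c\bar s$ ground states at 4045–4218 MeV and assigned $X(4140)$ and $X(4274)$ to two of them. They also accommodated $Z_{cs}(3985)$, and their hidden-bottom ground states lie below the open-bottom thresholds.

Four-body calculations can give quite different answers. Yang and Ping [8] found $X(4140)$ too light for their chiral quark model. Liu, Ni, Zhong and Zhao [9] placed the $\bar3\otimes3$ configurations at 4403–4503 MeV. Each such result is a variational upper bound for one potential. It cannot exclude a lower mass from another potential that fits the mesons equally well.

An exclusion needs a lower bound, and two kinds are known, both discussed by Richard, Valcarce and Vijande [10,11].

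- The elementary inequality reads, without spin, $M\ge\frac32M_{Q\bar s}+\frac14(M_{Q\bar Q}+M_{s\bar s})$. It involves only physical mesons, but it is too weak to exclude $X(4140)$ or $Z_{cs}(3985)$.
- The optimized Hall–Post inequality [10–12] is much stronger. It involves two-body energies at unphysical quark masses, so it is evaluated after a potential has been chosen.

We remove the need for that choice. For baryons, Basdevant, Martin and Richard [13,14] connected the unphysical masses to physical mesons through the Bertlmann–Martin inequality [15], and we follow their idea. We integrate the whole hierarchy of such inequalities in closed form, with no condition on the shape of the potential. We then combine the result with an explicit four-body decomposition and resolve spin and charge conjugation. To our knowledge, the closed formula and the resulting tetraquark bounds are new.

Section 2 defines the model and proves the bounds. Section 3 evaluates them and compares them with earlier calculations and with experiment. Section 4 is a summary.

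## 2 Non-relativistic four-body model of diquark–antidiquark states

Label the particles $1=Q$, $2=s$ or $q$, $3=\bar Q$ and $4=\bar s$, with $Q=c,b$ and $q=u,d$. For pair forces proportional to $\lambda_i\cdot\lambda_j$, the Hamiltonian in the colour state $\bar3_{12}\otimes3_{34}$ is

$$H=\sum_i\Big(m_i+\frac{\mathbf p_i^2}{2m_i}\Big)+\sum_{i<j}w_{ij}v_{ij},\tag{1}$$

$$w_{12}=w_{34}=\tfrac12,\qquad w_{13}=w_{14}=w_{23}=w_{24}=\tfrac14 .$$

Note that $\sum_{j\ne i}w_{ij}=1$ for every $i$. Tetraquark masses are the eigenvalues of $H$ in the rest frame.

Here $v_{ij}$ is the potential of the meson with flavours $i$ and $j$:

$$v_{ij}=v^{(0)}_{ij}(r_{ij})\,P^{(0)}_{ij}+v^{(1)}_{ij}(r_{ij})\,P^{(1)}_{ij},\tag{2}$$

where $P^{(0)}$ and $P^{(1)}$ project on pair spin 0 and 1. We assume only that each radial function is locally integrable, is bounded below by $-a/r-a'$ for some constants, and tends to $+\infty$ at large $r$. Any dependence on flavour is allowed. Cornell, logarithmic and confining power-law potentials with a smeared spin–spin term are all included.

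As in Ref. [7], spin–orbit and tensor forces are regarded as first-order corrections. They shift neither $L=0$ states nor multiplet centroids, and they are not part of Eq. (1).

### 2.1 Dependence of a meson level on the reduced mass

Fix a flavour pair, with reduced mass $\mu$, and a pair spin. Let $E_\ell(z)$ be the lowest level with orbital angular momentum $\ell$ of

$$h(z)=m_i+m_j+z^2\frac{\mathbf p^2}{2\mu}+v(r).\tag{3}$$

It increases with both $z$ and $\ell$. The numbers $M_\ell=E_\ell(1)$ are the 1S, 1P, 1D, … meson masses.

**Theorem 1.** *Let $\nu=\ell+\frac32$ and $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. For $z\ge1$,*

$$E_\ell(z)\ge F_\ell(z)\equiv\sum_{k\ge0}c_{\ell k}(z)\,M_{\ell+k},\qquad c_{\ell k}=\frac{(\nu)_k}{k!}\,z^{-\nu}\Big(1-\frac1z\Big)^k.\tag{4}$$

*Equality holds for a harmonic potential.*

*Proof.* Let $u$ be the normalized reduced radial function of the level $E_\ell(z)$. It decays exponentially because $v$ is confining.

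Use $ru$ as a trial function for angular momentum $\ell+1$. Integration by parts gives $\langle ru|h_\ell-E_\ell|ru\rangle=z^2/2\mu$. The larger centrifugal barrier adds $z^2(\ell+1)/\mu$. Hence

$$(E_{\ell+1}-E_\ell)\,\langle r^2\rangle\le z^2\nu/\mu .\tag{5}$$

At angular momentum $\ell$, the oscillator bound $\mathbf p^2+\omega^2r^2\ge2\nu\omega$ holds for all $\omega>0$. It implies $\langle\mathbf p^2\rangle\langle r^2\rangle\ge\nu^2$.

As a minimum of affine functions of $z^2$, $E_\ell$ is concave in $z^2$ and so locally absolutely continuous. Almost everywhere it obeys the Feynman–Hellmann relation $zE_\ell'=z^2\langle\mathbf p^2\rangle/\mu$. With Eq. (5) this gives $zE_\ell'\ge\nu(E_{\ell+1}-E_\ell)$, that is,

$$(z^\nu E_\ell)'\ge\nu z^{\nu-1}E_{\ell+1}.\tag{6}$$

The $c_{\ell k}$ are non-negative, and they sum to one by the binomial series. They also satisfy

$$(z^\nu c_{\ell0})'=0,\qquad (z^\nu c_{\ell k})'=\nu z^{\nu-1}c_{\ell+1,k-1}\quad(k\ge1).$$

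Let $F^N_\ell$ be the sum (4) with every $M_n$, $n>N$, replaced by $M_N$. These functions satisfy Eq. (6) with equality, and $F^N_\ell(1)=M_\ell$ for $\ell\le N$.

At $\ell=N$ we have $E_N(z)\ge M_N=F^N_N(z)$. If $E_{\ell+1}\ge F^N_{\ell+1}$, then $z^\nu(E_\ell-F^N_\ell)$ is non-decreasing and vanishes at $z=1$. Downward induction gives $E_\ell\ge F_\ell^N$, and monotone convergence as $N\to\infty$ gives Eq. (4).

For an oscillator, $E_\ell(z)=\text{const}+\nu\omega z$. Since $\sum_k(\nu+k)c_{\ell k}=\nu z$, equality holds. ∎

For $\ell=0$, Eq. (6) is the Bertlmann–Martin inequality $\langle T\rangle\ge\frac34(E_1-E_0)$ [15]. Bounds on the mass dependence of quarkonium levels go back to Refs. [15,16].

Because the weights in Eq. (4) are non-negative, any $M_n$ may be replaced by a lower estimate. Our numerical work stops at the D wave:

$$F_0(z)=M_0+(1-z^{-3/2})(M_1-M_0)+\big(1-\tfrac52z^{-3/2}+\tfrac32z^{-5/2}\big)(M_2-M_1),\tag{7}$$

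$$F_1(z)=M_1+(1-z^{-5/2})(M_2-M_1).\tag{8}$$

### 2.2 Reduction of the four-body problem

Put $\mathbf x_i=\sqrt{m_i}\,\mathbf r_i$ and $\mathbf k_i=\mathbf p_i/\sqrt{m_i}$. For $f\in\mathbb R^4$, write $f\cdot\mathbf k=\sum_if_i\mathbf k_i$. With $e_i$ the standard basis, define the unit vectors

$$d_{ij}=\sqrt{\mu_{ij}}\,\big(e_i/\sqrt{m_i}-e_j/\sqrt{m_j}\big),$$

so that $d_{ij}\cdot\mathbf x=\sqrt{\mu_{ij}}\,\mathbf r_{ij}$.

**Theorem 2.** *Let the vectors $f_{ij}$ satisfy $\sum_{i<j} w_{ij}f_{ij}f_{ij}^T\le\mathbb 1$, and let $1\le z_{ij}\le|f_{ij}\cdot d_{ij}|$. Then, in the rest frame,*

$$H\ge\sum_{i<j}w_{ij}\Big[F^{(0)}_{0,ij}(z_{ij})P^{(0)}_{ij}+F^{(1)}_{0,ij}(z_{ij})P^{(1)}_{ij}\Big].\tag{9}$$

*Here $F^{(0)}$ and $F^{(1)}$ are built from the spin-singlet and spin-triplet meson masses.*

*If $v_{ij}=\frac12\mu_{ij}\omega^2r_{ij}^2+\text{const}_{ij}$, then for any quark masses a suitable choice of the $f_{ij}$ makes the right side equal to the exact ground-state mass.*

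*Proof.* The first step is the optimized Hall–Post decomposition [11,13] in matrix form. The operator

$$\boldsymbol\pi_{ij}=\sqrt{\mu_{ij}}\;\frac{f_{ij}\cdot\mathbf k}{f_{ij}\cdot d_{ij}}$$

is canonically conjugate to $\mathbf r_{ij}$. The hypotheses give

$$\tfrac12\sum_i\mathbf k_i^2\ge\tfrac12\sum_{i<j} w_{ij}(f_{ij}\cdot\mathbf k)^2\ge\sum_{i<j} w_{ij}\,z_{ij}^2\frac{\boldsymbol\pi_{ij}^2}{2\mu_{ij}} .$$

Since also $\sum w_{ij}(m_i+m_j)=\sum m_i$, we obtain

$$H\ge\sum_{i<j} w_{ij}\,h_{ij}(z_{ij}),\tag{10}$$

where $h_{ij}$ is the operator (3) in the variables $\mathbf r_{ij}$, $\boldsymbol\pi_{ij}$.

For each term, take as the remaining coordinates $y\cdot\mathbf x$ with $y\perp f_{ij}$. These commute with $\boldsymbol\pi_{ij}$ and are spectators, so Theorem 1 applies in each pair-spin channel. This proves Eq. (9) with the centre-of-mass motion included. A wide centre-of-mass wave packet has arbitrarily small kinetic energy, so the bound also holds in the rest frame.

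In the harmonic case let $K=\sum w_{ij}d_{ij}d_{ij}^T$. The exact zero-point energy is $\frac32\omega\operatorname{tr}K^{1/2}$. From $(d_{ij}\cdot y)^2\le y_i^2+y_j^2$ and $\sum_jw_{ij}=1$ we get $K\le\mathbb 1$.

Choose $f_{ij}=K^{-1/2}d_{ij}$, with the inverse taken on the range of $K$. Then $\sum w_{ij}f_{ij}f_{ij}^T$ is a projector and $z_{ij}=d_{ij}\cdot K^{-1/2}d_{ij}\ge1$. Finally $\sum w_{ij}z_{ij}=\operatorname{tr}K^{1/2}$, so Eq. (9) reproduces the exact energy. ∎

We now give explicit vectors that work over a wide range of quark masses. For $j=2,4$ set $\tan\theta_j=\sqrt{m_j/m_Q}$, and let $\bar\theta=(\theta_2+\theta_4)/2$. The vectors

$$\xi=\frac{e_1-e_3}{\sqrt2},\qquad\eta=\frac{e_2-e_4}{\sqrt2},\qquad\zeta=\frac{(e_2+e_4)\cos\bar\theta-(e_1+e_3)\sin\bar\theta}{\sqrt2}$$

are orthonormal. For a parameter $0<g<\sqrt3/2$, take

$$\begin{aligned}f_{12},\,f_{34}&=\tfrac45\zeta\pm\big(\tfrac{16}{25}\eta-\tfrac{3g}5\xi\big), & f_{13}&=2\sqrt{1-g^2}\,\xi,\\ f_{23},\,f_{14}&=\sqrt2\,\Big[\tfrac35\zeta\pm\big(\tfrac{12}{25}\eta+\tfrac{4g}5\xi\big)\Big], & f_{24}&=\tfrac65\eta .\end{aligned}\tag{11}$$

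All cross terms cancel, leaving $\sum w_{ij}f_{ij}f_{ij}^T=\xi\xi^T+\eta\eta^T+\zeta\zeta^T\le\mathbb 1$.

Let $\kappa=\cos\frac12(\theta_2-\theta_4)$, and let $\theta$ be the angle of the light member of a heavy–light pair. The largest admissible values of $z_{ij}$ are

$$\begin{aligned}z_{12},\,z_{34}&=(0.8\,\kappa+0.64\cos\theta+0.6\,g\sin\theta)/\sqrt2, & z_{13}&=2\sqrt{1-g^2},\\ z_{23},\,z_{14}&=0.6\,\kappa+0.48\cos\theta+0.8\,g\sin\theta, & z_{24}&=\frac65\,\frac{\sqrt{m_2}+\sqrt{m_4}}{\sqrt{2(m_2+m_4)}} .\end{aligned}\tag{12}$$

### 2.3 Spin-dependent terms

Write the right side of Eq. (9) as $\mathcal B-W$, where

$$\mathcal B=\sum w_{ij}F^{(1)}_{0,ij},\qquad W=\sum w_{ij}\delta_{ij}P^{(0)}_{ij},\qquad\delta_{ij}=F^{(1)}_{0,ij}-F^{(0)}_{0,ij}.\tag{13}$$

We take $\delta_{ij}\ge0$, as is the case for the data. Replace $\delta_{12}$ and $\delta_{34}$ by their maximum $\delta$, and $\delta_{14}$ and $\delta_{23}$ by their maximum $\delta'$. This can only increase $W$. Define

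$$\sigma=\tfrac12\delta+\tfrac14\delta',\qquad\tau=\tfrac12\delta-\tfrac14\delta',\qquad\alpha=\tfrac14\delta_{13},\qquad\beta=\tfrac14\delta_{24}.$$

With $P^{(0)}_{ij}=\frac14-\mathbf s_i\cdot\mathbf s_j$ and $\mathbf S_{ij}=\mathbf s_i+\mathbf s_j$,

$$W=\frac\sigma2(1-\mathbf S_{13}\cdot\mathbf S_{24})-\frac\tau2(\mathbf s_1-\mathbf s_3)\cdot(\mathbf s_2-\mathbf s_4)+\alpha P^{(0)}_{13}+\beta P^{(0)}_{24}.$$

We use the basis $|S_{13}S_{24}\rangle$ at total spin $S$. For $S=2$, $W=0$. For $S=1$, the state $|11\rangle$ is an eigenvector with eigenvalue $W_{1+}=\sigma$. Up to phases, the other blocks are

$$S=1,\ \{|01\rangle,|10\rangle\}:\ \begin{pmatrix}\frac\sigma2+\alpha&\frac\tau2\\ \frac\tau2&\frac\sigma2+\beta\end{pmatrix},\qquad S=0,\ \{|11\rangle,|00\rangle\}:\ \begin{pmatrix}\frac{3\sigma}2&\frac{\sqrt3\tau}2\\ \frac{\sqrt3\tau}2&\frac\sigma2+\alpha+\beta\end{pmatrix}.$$

Their largest eigenvalues are

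$$\begin{aligned}W_{1-}&=\tfrac12\Big[\sigma+\alpha+\beta+\sqrt{(\alpha-\beta)^2+\tau^2}\Big],\\ W_0&=\sigma+\tfrac12\Big[\alpha+\beta+\sqrt{(\sigma-\alpha-\beta)^2+3\tau^2}\Big].\end{aligned}\tag{14}$$

Let $W_{\max}$ be the largest of $W_0$ and $W_{1\pm}$.

**Theorem 3.** *Take the vectors (11). Every state of $H$, with any orbital or radial excitation, satisfies*

$$M_{S=2}\ge\mathcal B,\qquad M_{S=1}\ge\mathcal B-\max(W_{1+},W_{1-}),\qquad M_{S=0}\ge\mathcal B-W_0.\tag{15}$$

*For $Qs\bar Q\bar s$, let $0\le4\epsilon\le F_1-F_0$ for the pairs 13 and 24 in both spin channels. Then*

$$M(1^{+\pm})\ge\mathcal B-\max(W_{1\pm},\,W_{\max}-\epsilon).\tag{16}$$

*For $C=-1$, the $S=0$ and $S=2$ bounds in Eq. (15) increase by $\epsilon$.*

*Proof.* Equation (15) follows from $H\ge\mathcal B-W$ and the blocks above.

For $Qs\bar Q\bar s$, the operators $\boldsymbol\pi_{13}$ and $\boldsymbol\pi_{24}$ are the ordinary relative momenta. Let $\Pi$ project on $\ell_{13}=\ell_{24}=0$. Since $E_\ell\ge E_1\ge F_1$ for $\ell\ge1$, Eq. (10) gives

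$$H\ge\mathcal B-W+\epsilon(1-\Pi).$$

The operators $W$ and $\Pi$ commute with each other and with $L$, $S$, $J$, $P$ and $C$. On the kernel of $\Pi$, the right side is at least $\mathcal B-W_{\max}+\epsilon$.

On the range of $\Pi$, $P=(-1)^L$ and $C=(-1)^{S_{13}+S_{24}}$. There, $J^P=1^+$ requires even $L$ and hence $S\ne0$. If $C=+1$, this forces $S_{13}=S_{24}=1$, so $W\le W_{1+}$. If $C=-1$, it forces $S_{13}\ne S_{24}$, so $W\le W_{1-}$. This proves Eq. (16).

Finally, $S=0$ or $2$ implies $S_{13}=S_{24}$. Such a state with $C=-1$ therefore lies in the kernel of $\Pi$. ∎

## 3 Numerical calculation and discussion

Every bound below is an evaluation of the closed formulas above, and nothing is fitted. The quark masses enter only through their ratios, which may lie anywhere in the ranges

$$\tfrac14\le\frac{m_s}{m_c}\le\tfrac12,\qquad\tfrac1{12}\le\frac{m_s}{m_b}\le\tfrac16,\qquad\tfrac12\le\frac{m_q}{m_s}\le1 .\tag{17}$$

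These ranges contain the values used in Refs. [7,9].

The last condition gives $\tan|\theta_2-\theta_4|\le(1-2^{-1/2})/2^{3/4}$, so $\kappa\ge0.996$. With $\kappa$ replaced by 0.996, the heavy–light expressions in Eq. (12) are concave in $\theta$, and it is enough to check the endpoints. We take $g=0.7$ for charm and $g=0.6$ for bottom. The minima occur at the smallest mass ratios and are listed, rounded down, in Table 3.

### 3.1 Meson spectrum

Table 2 gives the input. **The numerical bounds hold for every Hamiltonian (1) that satisfies Eq. (17) and whose meson levels are no lower than these entries.** The P- and D-wave entries are used for both pair spins.

**Table 2.** Meson input in MeV, based on Ref. [5].

| Pair | $^1S_0$ | $^3S_1$ | $M_1$ | $M_2$ | Origin of $M_1$; of $M_2$ |
|---|---|---|---|---|---|
| $c\bar s$ | 1968 | 2112 | 2512 | 2850 | centroid; below $D^*_{s1,3}(2860)$ |
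| $c\bar q$ | 1864 | 2006 | 2429 | 2745 | centroid; below $D_2(2740)$ |
| $b\bar s$ | 5366 | 5415 | 5790 | 5790 | see text; set to $M_1$ |
| $b\bar q$ | 5279 | 5324 | 5685 | 5685 | see text; set to $M_1$ |
| $c\bar c$ | 2984 | 3096 | 3525 | 3822 | centroid; triplet centroid |
| $b\bar b$ | 9398 | 9460 | 9899 | 10160 | centroid; below $\Upsilon_2(1D)$ |
| $s\bar s$ | 685 | 1019 | 1409 | 1800 | $h_1(1415)$; below $\phi_3(1850)$ |
| $q\bar s$ | 493 | 891 | 1253 | 1700 | $K_1(1270)$; below $K^*(1680)$ |

Where the data leave a choice, we choose low values.

- The $c\bar s$ centroid includes the unusually light $D_{s0}^*(2317)$ and $D_{s1}(2460)$.
- In the $b\bar s$ and $b\bar q$ centroids we use the measured $j=\frac32$ doublets and assume 5700 and 5600 MeV for the $j=\frac12$ doublets.
- Equation (1) has no annihilation term, so the $s\bar s$ pseudoscalar is set just below the lattice $\eta_s$ mass of $688.5(2.2)$ MeV [17].

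**Table 3.** Pair quantities from Eqs. (7), (12) and (13), with energies in MeV. Double entries refer to the pairs (12, 34) and (14, 23), in that order.

| Pair | $z$ | $F_0^{(1)}$ | $\delta_{ij}$ |
|---|---|---|---|
| $c\bar s$ | 1.100, 1.277 | 2170.4, 2262.4 | 124.8, 99.8 |
| $c\bar q$ | 1.089, 1.236 | 2060.6, 2141.3 | 125.0, 103.3 |
| $b\bar s$ | 1.068, 1.191 | 5450.2, 5501.5 | 44.4, 37.7 |
| $b\bar q$ | 1.057, 1.163 | 5352.8, 5397.2 | 41.4, 35.9 |
| $c\bar c$ | 1.428 | 3318.3 | 65.6 |
| $b\bar b$ | 1.600 | 9741.6 | 30.6 |
| $s\bar s$ | 1.200 | 1131.5 | 254.1 |
| $q\bar s$ | 1.182 | 990.1 | 309.7 |

#### 3.1.1 Diquarks and baryons

An isolated antitriplet diquark has the Hamiltonian $\frac12(m_1+m_2)+\frac12h(\sqrt2)$. With $m_c+m_s=1950$ MeV, as in Ref. [7], Theorem 1 gives a scalar $cs$ mass of at least 2093 MeV. The value 2119 MeV of Ref. [7] respects this bound. The disagreement found below therefore concerns the next step, in which two diquarks are bound as point particles.

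Baryons test the assumptions directly, because each of their quark pairs is exactly an antitriplet. The proof of Theorem 2 applies to three equal masses with $w_{ij}=\frac12$ and $f_{ij}=\sqrt{4/3}\,d_{ij}$. For spin $\frac32$ it gives $M\ge\frac32F_0^{(1)}(2/\sqrt3)$, a bound of the type studied in Refs. [13,14].

| Baryon | Bound (MeV) | Known mass (MeV) |
|---|---|---|
| $\Omega^-$ | 1660 | 1672, experiment [5] |
| $\Omega_{ccc}$ | 4783 | 4796(8)(18), lattice [18] |
| $\Omega_{bbb}$ | 14330 | 14366(9)(20), lattice [18] |

All three bounds hold, and each is within 40 MeV of the known central value.

### 3.2 Tetraquark spectrum

For $cs\bar c\bar s$, Table 3 gives

$$\mathcal B=2170.4+\tfrac12(2262.4)+\tfrac14(3318.3+1131.5)\simeq4414\ \text{MeV},$$

with $\sigma=87.4$, $\tau=37.5$, $\alpha=16.4$ and $\beta=63.5$ MeV. Table 4 lists the results for all four systems. In both self-conjugate systems $W_{\max}-\epsilon<W_{1\pm}$, so Eq. (16) reduces to $M(1^{+\pm})\ge\mathcal B-W_{1\pm}$.

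**Table 4.** Quantities entering Theorem 3 (MeV).

| System | $\mathcal B$ | $W_{1+}$ | $W_{1-}$ | $W_0$ | $\epsilon$ |
|---|---|---|---|---|---|
| $cs\bar c\bar s$ | 4414.0 | 87.4 | 113.7 | 160.0 | 95 |
| $cq\bar c\bar s$ | 4293.5 | 88.3 | 126.7 | 167.1 | – |
| $bs\bar b\bar s$ | 10919.3 | 31.6 | 80.1 | 89.9 | 84 |
| $bq\bar b\bar s$ | 10809.1 | 31.6 | 93.8 | 103.1 | – |

**Table 5.** Lower bounds on $\bar3\otimes3$ masses (MeV). The elementary bound is Theorem 3 with all $z_{ij}=1$. The first row of each system bounds all of its states.

| System | State | **This work** | Elementary bound | Ref. [7] | Open-flavour threshold |
|---|---|---|---|---|---|
| $cs\bar c\bar s$ | $0^{++}$ | **4254** | 4001 | 4045 | 3937 |
| | $1^{+-}$ | **4300** | 4053 | 4103 | 4081 |
| | $1^{++}$ | **4326** | 4088 | 4161 | 4081 |
| | $S=2$ | **4414** | 4196 | 4218 | 4224 |
| $cq\bar c\bar s$ | $S=0$ | **4126** | 3880 | 3955 | 3833 |
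| | $S=1$ | **4166** | 3927 | 3988 | 3975 |
| | $S=2$ | **4293** | 4085 | 4054 | 4119 |
| $bs\bar b\bar s$ | $0^{++}$ | **10829** | 10623 | 10711 | 10734 |
| | $1^{+-}$ | **10839** | 10639 | 10731 | 10782 |
| | $1^{++}$ | **10887** | 10705 | 10751 | 10782 |
| | $S=2$ | **10919** | 10742 | 10772 | 10831 |
| $bq\bar b\bar s$ | $S=0$ | **10706** | 10507 | 10522 | 10646 |
| | $S=1$ | **10715** | 10523 | 10573 | 10692 |
| | $S=2$ | **10809** | 10642 | 10614 | 10740 |

**Comparison with point-like diquarks.** Every 1S mass of Ref. [7] lies below the corresponding bound, by 108–239 MeV. Reference [10] observed that the diquark approximation overbinds for particular potentials. Table 5 shows that no potential compatible with Table 2 can produce these masses in the four-body problem.

**Comparison with a four-body calculation.** The Hamiltonian of Ref. [9], restricted to $\bar3\otimes3$, has the form (1). Its tabulated meson levels, in the order of Table 2 and with the singlet-labelled orbital levels, are:

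- $c\bar s$: 1969, 2112, 2518, 2812 MeV;
- $c\bar c$: 2984, 3097, 3522, 3806 MeV;
- $s\bar s$: 797, 1017, 1462, 1825 MeV.

With this input and the same $z_{ij}$ we obtain the following comparison (MeV).

| | $0^{++}$ | $1^{+-}$ | $1^{++}$ | $S=2$ |
|---|---|---|---|---|
| Theorem 3 (lower bound) | 4263 | 4320 | 4328 | 4415 |
| Ref. [9], Table V (variational) | 4403 | 4444 | 4448 | 4503 |

The two rows differ by only 2–3%, although the lower one makes no use of the potential. The meson levels of that model are mostly close to Table 2, which indicates how little room remains for any potential-independent bound. For a specified potential one can do better by inserting the exact two-body energies in Eq. (10), as in Refs. [10,11].

**Sensitivity to the input.** The P- and D-wave entries carry a total weight of at most 0.45. Lowering all of them by 50 MeV lowers the bounds of Table 5 by at most 23 MeV.

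**Assignments.** For pure $\bar3\otimes3$ states of the Hamiltonian (1) we conclude the following.

- $X(4140)$ lies 180 MeV below the $1^{++}$ bound and is excluded.
- $X(3960)$ and $X_0(4140)$ lie 298 and 121 MeV below the $0^{++}$ bound and are excluded.
- $Z_{cs}(3985)$ and $Z_{cs}(4000)$ lie more than 120 MeV below every $cq\bar c\bar s$ state and are excluded.
- $X(4274)$ lies 120 MeV below the bound for the $^5S_2$ assignment of Ref. [7]. With its measured quantum numbers $1^{++}$ it is 32 MeV too light. That margin is comparable to the input uncertainty, so we regard the $1^{++}$ assignment as disfavoured only.
- $X(4350)$ is 63 MeV too light for $^5S_2$, but it is allowed as $0^{++}$.
- $X(4500)$, $X(4700)$ and the vector states $Y(4626)$, $Y(4630)$ and $Y(4660)$ are allowed. For $C=-1$ the bounds are 4349 MeV for $S=0$ and 4509 MeV for the $S=2$ centroid.
- In both hidden-bottom systems, every bound lies above the corresponding open-bottom threshold. The elementary inequality cannot establish this in any channel, and Ref. [7] predicted the opposite ordering.

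**Flux-tube confinement.** Suppose the $v_{ij}$ share a linear term. The bounds survive if $\sum w_{ij}r_{ij}$ is replaced in that term by the length of the double-Y string. Indeed, each $r_{ij}$ is at most the length of the path from $i$ to $j$ along the string. These paths cover each outer leg with total weight $\frac12+\frac14+\frac14=1$ and the central segment with weight $4\times\frac14=1$. The replacement can therefore only raise $H$.

**Limits of the result.** The bounds do not cover mixing with $6\otimes\bar6$, and no potential-independent bound on the lowest mass can. To see this, add to the $Q\bar s$ potential a barrier of height $V_0$ and fixed width at a large radius $r_0$. The low meson levels stay between their original values and those for a hard wall at $r_0$. They therefore change arbitrarily little, whatever $V_0$ is. In the sextet configuration, however, $w_{12}=-\frac14$. A trial state with $r_{12}$ inside the barrier and all other distances below $r_0$ has energy $\text{const}-V_0/4$, which can be made arbitrarily low.

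Relativistic kinetic energies, Goldstone-boson exchange and coupling to $c\bar c$ also lie outside Eq. (1). Our results say nothing against molecular or charmonium interpretations of the excluded states.

## 4 Summary

We have bounded the masses of $\bar3\otimes3$ tetraquarks from below by meson masses, treating all four quarks dynamically. The bounds hold for arbitrary confining central and spin–spin potentials and over wide ranges of quark masses. In its general form the inequality is saturated by harmonic forces.

With the input of Table 2, no such state lies below 4254 MeV for $cs\bar c\bar s$, 4126 MeV for $cq\bar c\bar s$, 10829 MeV for $bs\bar b\bar s$, or 10706 MeV for $bq\bar b\bar s$. A diquark–antidiquark description of $X(4140)$ would therefore need about 180 MeV of attraction from effects outside this model, such as colour mixing. Refitting the potential cannot supply it.
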